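\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}[theorem]{Claim}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator{\GP}{GP}
\DeclareMathOperator{\meo}{meo}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSU}{PSU}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\numberwithin{equation}{section}

\title[Cubic vertex-transitive graphs and cyclic groups]{Cubic vertex-transitive graphs admitting a cyclic group of automorphisms with any given number of orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

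\begin{document}

\begin{abstract}
Poto\v{c}nik and Toledo classified the cubic vertex-transitive graphs on $n$ vertices having a cyclic group of automorphisms with at most three orbits, and later those having an automorphism of order at least $n/3$. We characterise those having an automorphism of order greater than $48\sqrt n$, a bound that is optimal up to the constant. This covers cyclic groups with any number $k$ of orbits, not necessarily of equal size, with finitely many exceptions for each $k$. When $k$ is odd and the orbits have equal size, we show that $n>6k^2$ forces the graph to be a Cayley graph with vertex-stabilisers of order at most $2$. This bound is sharp for every odd $k$, and it proves a conjecture of Giudici, Kov\'acs, Li and Verret. When $k$ is an odd prime, we list the graphs explicitly.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

A cyclic group of automorphisms with few orbits places strong restrictions on a cubic vertex-transitive graph. If the group is semiregular and has $k$ orbits on vertices, the graph is called a {\em $k$-multicirculant}. The cubic vertex-transitive $k$-multicirculants were determined for $k=2$ in \cite{bic} and for $k=3$ in \cite{tric}. Poto\v{c}nik and Toledo \cite[Theorem~1.1]{PT} then dropped semiregularity. They proved that a cubic vertex-transitive graph with a cyclic group having at most three orbits is the Tutte--Coxeter graph or a member of one of five infinite families. In \cite{PTlarge} they extended the classification to graphs on $n$ vertices with an automorphism of order at least $n/3$, where one further infinite family appears.

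For larger $k$, the classification results known to us concern arc-transitive graphs. The cubic arc-transitive $4$- and $5$-multicirculants are determined in \cite{FK}. Giudici, Kov\'acs, Li and Verret \cite{GKLV} showed that there are infinitely many cubic arc-transitive $k$-multicirculants for each even $k$. They conjectured that for odd $k$ such a graph has at most $6k^2$ vertices, and proved this when $k$ is squarefree and coprime to $6$.

We have two aims. The first is to remove the restriction on the number of orbits, and to replace the linear bound $n/3$ by one of order $\sqrt n$. The graphs in the following statement are defined in Section~\ref{sec:graphs}.

\begin{theorem}
\label{the:main}
Let $\Gamma$ be a connected, simple, cubic graph on $n$ vertices, and let $C\le\Aut(\Gamma)$ be a cyclic group of order $m$ with $k$ orbits on vertices. Suppose that $m>48\sqrt n$, as is the case whenever $n>(48k)^2$. Then $\Gamma$ is vertex-transitive if and only if at least one of the following holds:
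\begin{enumerate}
\item $C$ lies in a regular subgroup of $\Aut(\Gamma)$, so that $\Gamma$ is a Cayley graph of a group in which $C$ has index $k$;
\item $k$ is even and $\Gamma\cong\GP(R;a,b)$, where $R=\la a,b\ra$ contains $C$ with index $k/2$ and has an automorphism mapping $a$ to $b$ and $b$ to $a^{-1}$;
\item $k$ is even, $\Gamma$ is the split of a reversible layered digraph $\Lambda$ of width at most $512(n/m)^2\le512k^2$, and $C\le\Aut(\Lambda)$.
\end{enumerate}
Moreover, if $\Gamma$ is arc-transitive, then its vertex-stabilisers have order $3$.
\end{theorem}

\begin{remark}
For fixed $k$, the graphs in (3) lie in finitely many one-parameter families (Remark~\ref{rem:families}). This is the only case in which the orbits of $C$ can have unequal sizes, so for odd $k$ they never do. The exponent of $n$ in the bound $48\sqrt n$ cannot be lowered (Remark~\ref{rem:sharp}), though we have not tried to optimise the constant. We do not list the finitely many graphs below the bound for a given $k$; for $k\le3$ they are covered by \cite{PT}.
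\end{remark}

Our second aim is to find the exact threshold for multicirculants with an odd number of orbits.

\begin{theorem}
\label{the:odd}
Let $k$ be odd, let $\Gamma$ be a connected, simple, cubic vertex-transitive graph on more than $6k^2$ vertices, and let $C\le\Aut(\Gamma)$ be a semiregular cyclic group with $k$ orbits. Then $C$ lies in a regular subgroup of index at most $2$ in $\Aut(\Gamma)$. In particular, $\Gamma$ is not arc-transitive.
\end{theorem}

The last assertion is the conjecture of \cite{GKLV}. The bound is sharp, since \cite{GKLV} constructs a cubic arc-transitive $k$-multicirculant on $6k^2$ vertices for every odd $k$. When $k$ is prime, the two theorems give an explicit list.

\begin{corollary}
\label{cor:prime}
Let $p$ be an odd prime, and let $\Gamma$ be a connected, simple, cubic graph on $n$ vertices with a cyclic group of automorphisms $C$ having exactly $p$ orbits. Suppose that $n>(48p)^2$, or that $C$ is semiregular and $n>6p^2$. Then $\Gamma$ is vertex-transitive if and only if $n=pm$ with $m$ even and, for some $\epsilon\in\{1,2\}$ coprime to $m/2$, it is isomorphic to one of the following:
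\begin{enumerate}
\item the circulant $\Cay(\ZZ_n;\{\epsilon,-\epsilon,n/2\})$;
\item the graph on $\ZZ_p\times\ZZ_m$ whose edges join $(x,i)$ to $(t^\epsilon x+1,i+\epsilon)$ and to $(-x,i+m/2)$, where $t\in\ZZ_p$ satisfies $t^{m/2}=-1$.
\end{enumerate}
\end{corollary}

For $p=3$, item (2) forces $t=-1$ and $m/2$ odd, and the two values of $\epsilon$ give the two families of tricirculants in \cite[Theorem~1.1]{PT}.

In Section~\ref{sec:graphs} we define the graphs above and collect facts about normal quotients. In Section~\ref{sec:groups} we prove an inequality for cyclic subgroups of arbitrary finite groups; it depends on the classification of the finite simple groups through Lemma~\ref{lem:simple}. Theorem~\ref{the:main} is proved in Section~\ref{sec:main}, and Theorem~\ref{the:odd} and Corollary~\ref{cor:prime} in Section~\ref{sec:odd}.

\section{Concerning graphs and their quotients}
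\label{sec:graphs}

All graphs and groups are finite, and groups act on the right. As in \cite{PT}, a graph consists of vertices and darts, each dart $x$ having an initial vertex and an inverse $x^{-1}$. Loops, parallel edges and semi-edges (where $x=x^{-1}$) are allowed unless the graph is said to be simple. We write $\Gamma(v)$ for the set of darts beginning at $v$, and $\Gamma$ is cubic if $|\Gamma(v)|=3$ for all $v$. Automorphisms act on both vertices and darts. The vertices and darts of the quotient $\Gamma/N$ are the $N$-orbits on those of $\Gamma$. A group is {\em semiregular} if its vertex-stabilisers are trivial, and {\em regular} if it is also vertex-transitive.

\subsection{The graphs in Theorem~\ref{the:main}}

\begin{definition}
Let $R$ be a group generated by elements $a,b$ of order at least $3$. The graph $\GP(R;a,b)$ has vertices $u_g,w_g$ and edges $u_gw_g$, $u_gu_{ag}$, $w_gw_{bg}$, for $g\in R$.
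\end{definition}

The group $R$ acts on this bi-Cayley graph by right multiplication of the indices. If $\varphi\in\Aut(R)$ maps $a$ to $b$ and $b$ to $a^{-1}$, then $u_g\mapsto w_{g^\varphi}$, $w_g\mapsto u_{g^\varphi}$ is an automorphism, so the graph is vertex-transitive. For cyclic $R$ this gives the generalised Petersen graphs $\GP(m,t)$ with $t^2\equiv-1\pmod m$.

\begin{definition}
A connected digraph $\Lambda$ with all in- and out-valences equal to $2$ is {\em layered}, of {\em width} $\beta$, if its vertices are partitioned into sets $L_i$ of size $\beta$, where $i\in\ZZ_r$ and $r\ge3$, so that each arc leads from some $L_i$ to $L_{i+1}$. It is {\em reversible} if it is arc-transitive and isomorphic to its reverse. The {\em split} of $\Lambda$ has two adjacent vertices $x^-,x^+$ for each vertex $x$ of $\Lambda$, and an edge $x^+y^-$ for each arc $(x,y)$.
\end{definition}

This is an instance of the splitting construction of \cite{PSV}. An isomorphism $\varphi$ of $\Lambda$ with its reverse gives the automorphism $x^\pm\mapsto(x^\varphi)^\mp$ of the split. Hence the split of a reversible digraph is vertex-transitive.

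\begin{remark}
\label{rem:families}
A reversible layered digraph $\Lambda$ has an automorphism $g$ mapping each $L_i$ to $L_{i+1}$. For $x,y\in L_0$, write $x\to y$ if $(x,y^g)$ is an arc, and let $\pi$ be the permutation of $L_0$ induced by $g^r$. Then $\Lambda$ is obtained from $\ZZ\times L_0$, with arcs from $(i,x)$ to $(i+1,y)$ for $x\to y$, by identifying $(i+r,x)$ with $(i,x^\pi)$. For bounded width there are finitely many choices of $\to$ and $\pi$, and only the parameter $r$ remains.

For example, take $\ZZ_r\times\ZZ_3$ with arcs from $(i,x)$ to $(i+1,y)$ for $x\ne y$. For odd $r$, the map $(i,x)\mapsto(i+1,-x)$ has four orbits on the split, of sizes $r,r,2r,2r$. So item (3) of Theorem~\ref{the:main} cannot be omitted (compare \cite{PTlarge}).
\end{remark}

\subsection{Normal quotients}

The material in this subsection is standard. A {\em pair} $(\Gamma,G)$ consists of a connected cubic graph and a vertex-transitive group $G\le\Aut(\Gamma)$. Connectivity has two consequences: the stabiliser of a dart is a $2$-group, and
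\begin{equation}
\label{eq:conn}
\text{if $N\trianglelefteq G$ and $N_v$ acts trivially on $\Gamma(v)$, then $N_v=1$.}
\end{equation}
The {\em type} of the pair is the size of a largest orbit of $G_v$ on $\Gamma(v)$. In type $1$ the group $G$ is regular. In type $3$ it is transitive on darts, and $|G_v|/3$ is a power of $2$. In type $2$, $G_v$ is a $2$-group and $G$ has two orbits on darts. They have different sizes, so each is closed under inversion. We call the darts and edges of the smaller orbit {\em red}, and the others {\em blue}.

In types $2$ and $3$, choose one dart at $v$ from each orbit, and an element of $G$ reversing it. These elements square into $G_v$, and together with $G_v$ they generate $G$.

If $N\trianglelefteq G$ is semiregular, then $G/N$ acts faithfully on $\Gamma/N$ by \eqref{eq:conn}. Thus $(\Gamma/N,G/N)$ is a pair of the same type, with vertex-stabiliser isomorphic to $G_v$. We call any group generated by two elements of order at most $2$ {\em dihedral}.

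\begin{lemma}
\label{lem:nonsemi}
Let $(\Gamma,G)$ be a pair, let $N\trianglelefteq G$ with $N_v\ne1$, and let $K=NG_v$. Then $K\trianglelefteq G$, $K/N$ is a $2$-group, and $G/K$ acts regularly on the vertex-orbits of $N$. In type $3$ we have $|G:K|\le2$. In type $2$, $G/K$ is dihedral, generated by the images of two elements reversing a red and a blue dart at $v$.
\end{lemma}

\begin{proof}
By \eqref{eq:conn}, the group induced by $N_v$ on $\Gamma(v)$ is a non-trivial normal subgroup of the one induced by $G_v$, so the two have the same orbits. It follows that $K/N\cong G_v/N_v$ is a $2$-group. It also follows that $K$, the stabiliser of the vertex $v^N$ of $\Gamma/N$, fixes all darts at that vertex. By connectivity, $K$ is the stabiliser of every vertex of $\Gamma/N$. The rest follows from the description of the generators of $G$.
\end{proof}

\begin{lemma}
\label{lem:abelian}
Let $(\Gamma,G)$ be a pair. If $N\trianglelefteq G$ is semiregular and $G/N$ is abelian, then $|G_v|\le3$.
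\end{lemma}

\begin{proof}
Let $L$ be the kernel of $G_v$ on $\Gamma(v)$. Then $NL\trianglelefteq G$ and $(NL)_v=L$, so $L=1$ by \eqref{eq:conn}. Hence $G_v$ embeds both in $S_3$ and in the abelian group $G/N$.
\end{proof}

We will also use the following two known results.

\begin{theorem}
\label{the:stab}
Let $(\Gamma,G)$ be a pair with $\Gamma$ simple. Then every element of $G_v$ has order at most $6$ {\rm\cite[Theorem~1.5]{PTV}}, and in type $3$ we have $|G_v|\le48$ {\rm\cite{Tutte}}.
\end{theorem}

\section{Large cyclic subgroups of finite groups}
\label{sec:groups}

\subsection{Simple groups}

We write $\meo(X)$ for the largest order of an element of a group $X$, and $d_2$ and $d_{2'}$ for the $2$-part and the odd part of an integer $d$. For an element $\gamma$ of order $d$, put $\nu(\gamma)=d\,d_{2'}$. Given a non-abelian simple group $T$, let $\mu$ be the exponent of its Schur multiplier, and let
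\[
\tau=|T|_{2'},\qquad\omega=\meo(T),\qquad\alpha=\meo(\Aut(T)).
\]

\begin{lemma}
\label{lem:simple}
Every non-abelian simple group $T$ satisfies the following:
\begin{enumerate}
\item $\mu\meo(T^j)^2\le\min\{|T|^j,16\tau^j\}$ for all $j\ge1$;
\item $\mu_{2'}\alpha\le\tau$;
\item $\mu_{2'}\nu(\gamma)\le2\tau$ for all $\gamma\in\Aut(T)$ of even order, unless $T\cong A_6$ and $\gamma$ has order $10$.
\end{enumerate}
\end{lemma}

\begin{proof}
Group orders, multipliers, outer automorphism groups and data on individual groups are taken from \cite{atlas}. We first show that, unless $T$ is isomorphic to $\PSL_3(4)$ or to $\PSL_2(q)$ with $q$ odd,
\begin{equation}
\label{eq:simple}
\mu\alpha^2\le4\tau.
\end{equation}
This is read from \cite{atlas} for the sporadic groups and for $A_7$, $\PSU_4(3)$, ${}^2B_2(8)$, $G_2(4)$, ${}^3D_4(2)$ and ${}^2F_4(2)'$. For $A_d$ with $d\ge8$, it follows from $\mu=2$, $\alpha\le3^{d/3}$ and $\tau\ge d!/2^{d-1}$.

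Let $T$ be one of the remaining groups of Lie type. Let $\ell$ and $N$ be the rank and the number of positive roots of the untwisted root system, and let $\delta$ be the index of $T$ in its group of inner-diagonal automorphisms. Let $q$ be the usual field parameter, taken to be the square root of the field size for Suzuki and Ree groups.

Suppose $T$ is classical. Then $\alpha\le q^{\ell+1}/(q-1)$ by \cite[Theorem~2.16 and Table~3]{GMPS}. If $q$ is even, the order formulas give $\tau>q^{N+\ell}/(2\delta)$, so it suffices that
\[
\mu\delta\,\bigl(q/(q-1)\bigr)^2\le2q^{N-\ell}.
\]
This holds for $\ell=1$, where $q\ge8$ and $\mu\delta=1$. It holds for $\PSL_3(q)$ and $\PSU_3(q)$, where $q\ge4$, $\mu=\delta\in\{1,3\}$, and $\delta=3$ only if $q\ge8$. For $\mathrm{PSp}_4(q)$ we have $q\ge4$ and $\mu\delta=1$. In all other cases $\mu\delta\le2^{N-\ell-1}$, which is enough.

If $q$ is odd, then $\ell\ge2$ and $\alpha^2\le\frac94q^{2\ell}$. For $\PSL_3(q)$ and $\PSU_3(q)$ we have $\mu=\delta$ and $\tau\ge\delta q^3(q^2-q+1)$. In all other cases $\tau\ge q^N(q^2+1)/2\ge5q^N$ and $\mu\le8q^{N-2\ell}$. Either way \eqref{eq:simple} follows.

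Suppose $T$ is exceptional. A semisimple element lies in a maximal torus and so has order at most $(q+1)^\ell$. A unipotent element has order at most $u$, the least power of the characteristic that is at least the Coxeter number \cite{Test}. Hence $\alpha\le|\Out(T)|\,u(q+1)^\ell$, and comparison with the order formula gives \eqref{eq:simple} in every family but the Suzuki groups. (The closest case is $G_2(3)$, where it reads $3\cdot288^2\le4\cdot66339$.) For ${}^2B_2(Q)$ with $Q=2^e\ge32$, use $\mu=1$, $\alpha\le e(Q+\sqrt{2Q}+1)$ and $\tau=(Q^2+1)(Q-1)$. This proves \eqref{eq:simple}.

Since $\alpha\ge5$, $|T|\ge4\tau$, and $\nu(\gamma)\le\alpha^2/2$ for $\gamma$ of even order, \eqref{eq:simple} implies (2), (3) and
\begin{equation}
\label{eq:omega}
\mu\omega^2\le\min\{|T|,5\tau\},\qquad\mu\omega^4\le16\tau^2.
\end{equation}
For the excluded groups, (2), (3) and \eqref{eq:omega} follow from these data. If $T=\PSL_2(q)$ with $q$ odd and $5\le q\ne9$, then $\mu=2$, $\omega\le q$, $\alpha=q+1$ and $\tau\ge q(q-1)/2$. For $A_6$ and $\PSL_3(4)$, the quadruple $(\mu,\omega,\alpha,\tau)$ is $(6,5,10,45)$ and $(12,7,21,315)$, respectively.

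Finally, (1) follows from \eqref{eq:omega} and $\meo(T^j)\le\omega^j$, except for the second bound when $j\ge3$. For that, use $\meo(T^j)\le\exp(T)\le\omega\tau$.
\end{proof}

\subsection{Arbitrary groups}

The next lemma is a variant of the classical analysis, going back to P.~Hall, of groups whose abelian normal subgroups are all cyclic.

\begin{lemma}
\label{lem:normal}
Every group $G$ has a normal subgroup $E$ of one of the following kinds:
\begin{itemize}
\item[(a)] $E$ is cyclic and self-centralising, so that $G/E$ is abelian;
\item[(b)] $E\cong Q_8$ and $G/E$ is metabelian;
\item[(c)] $E$ has exponent $e$, where $e$ is a prime or $4$, and $|E|\ge e^2$;
\item[(d)] $E$ is perfect, $Z(E)$ is cyclic, and $E/Z(E)\cong T^j$ is a non-abelian chief factor of $G$, with $T$ simple.
\end{itemize}
\end{lemma}

\begin{proof}
Assume there is none of kind (c) or (d). Then all abelian normal subgroups are cyclic. Let $A$ be a maximal one and let $X=C_G(A)$, so that $G'\le X$. If $X=A$, then $A$ is of kind (a).

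Otherwise, let $W/A$ be a chief factor of $G$ with $W\le X$. By maximality, $Z(W)=A$. If $W/A$ were non-abelian, $W'$ would be of kind (d). So $W/A$ is an elementary abelian $p$-group and $W$ is nilpotent. Its Sylow $p$-subgroup $U$ is non-abelian and normal in $G$, with cyclic centre $Z=U\cap A$. Moreover, $|U'|=p$ and $U/Z$ is a chief factor of order at least $p^2$.

If $p$ is odd, then $x\mapsto x^p$ is a homomorphism $U\to Z$, and its kernel is of kind (c). So $p=2$, and $x\mapsto x^4$ is a homomorphism $U\to Z^2$, where $Z^i$ is the group of $i$-th powers in $Z$. Suppose $|Z|\ge4$. The induced map $U/Z\to Z^2/Z^4$ has a non-trivial $G$-invariant kernel, and is therefore trivial. So the kernel of $x\mapsto x^4$ has order $4|U/Z|\ge16$ and is of kind (c). Hence $|Z|=2$ and $U$ has exponent $4$, which forces $|U|=8$. As $U/Z$ is a chief factor, $U\cong Q_8$.

If $C_X(U)\ne A$, the same argument gives a normal subgroup $U_1\cong Q_8$ inside $C_X(U)$, and $UU_1$ is of kind (c). Thus $G/A$ embeds in $\Aut(A)\times\Aut(U)$. Since $\Aut(A)$ is abelian and $\Out(U)\cong S_3$, we get $|G'AU:AU|\le3$. As $AU/U$ is central in $G'AU/U$, the latter group is abelian, and $U$ is of kind (b).
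\end{proof}

Let $C\le G$ be cyclic. If $E$ is of kind (d), then $Z(E)$ is a cyclic quotient of the multiplier of $T^j$, so its order divides $\mu$. Since $|C\cap E|\le|Z(E)|\meo(T^j)$, Lemma~\ref{lem:simple}(1) gives
\begin{equation}
\label{eq:thin}
|C\cap E|^2\le|E|\qquad\text{and}\qquad|C\cap E|^2\le16\,|Z(E)|\,\tau^j.
\end{equation}
The first inequality also holds for kind (c). Now define
\[
f(G,C)=|C|\,|C\cap H'|,\qquad\text{where }H=G'C.
\]
The image of $C$ in $H/H'$ then has order $|C|^2/f(G,C)$. For $N\trianglelefteq G$, passing to $G/N$ divides each of the two factors by at most $|C\cap N|$, so
\begin{equation}
\label{eq:quot}
f(G,C)\le|C\cap N|^2\,f(G/N,CN/N).
\end{equation}

The following may be compared with Lucchini's theorem \cite{Luc} that a proper core-free cyclic subgroup satisfies $|C|^2<|G|$.

\begin{proposition}
\label{prop:group}
For every cyclic subgroup $C$ of a group $G$ we have $f(G,C)\le2|G|$. If $G$ is metabelian, then $f(G,C)\le|G|$.
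\end{proposition}

\begin{proof}
Let $C=\la c\ra$ and suppose $G'$ is abelian. Then $x\mapsto[x,c]$ is an endomorphism of $G'$ with image $H'$, and its kernel contains $G'\cap C$. Hence $|H'|\le|G':G'\cap C|\le|G:C|$, which proves the second assertion.

In general, take $E$ as in Lemma~\ref{lem:normal}. For kind (a), $G$ is metabelian. For kind (b), \eqref{eq:quot} gives $f(G,C)\le16|G|/8$. For kinds (c) and (d), apply \eqref{eq:thin}, \eqref{eq:quot} and induction on $|G|$.
\end{proof}

\section{Automorphisms of large order and the proof of Theorem~\ref{the:main}}
\label{sec:main}

In type $2$ the order of $G_v$ is unbounded, so we need a version of Proposition~\ref{prop:group} in terms of the number of vertices.

\begin{proposition}
\label{prop:type2}
Let $(\Gamma,G)$ be a pair of type $2$ on $n$ vertices, with $G_v$ of exponent at most $4$. Then $f(G,C)\le256n$ for every cyclic $C\le G$.
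\end{proposition}

\begin{proof}
Suppose $N\trianglelefteq G$ is not semiregular, and let $K=NG_v$. Then $|C\cap K|\le4|C\cap N|$. By Lemma~\ref{lem:nonsemi}, $G/K$ is metabelian of order $n/|v^N|$. So \eqref{eq:quot} and Proposition~\ref{prop:group} give
\begin{equation}
\label{eq:ns}
f(G,C)\le16\,|C\cap N|^2\,n/|v^N|.
\end{equation}
If an abelian normal subgroup is not semiregular, then neither is its subgroup of elements of order at most $2$, and \eqref{eq:ns} gives $f(G,C)\le64n$. This bound therefore holds for all metabelian $G$: either $G'$ is not semiregular, or $|G|\le2n$ by Lemma~\ref{lem:abelian}.

We now use induction on $n$. Take $E$ as in Lemma~\ref{lem:normal}; kind (a) has just been dealt with. Suppose $E$ is semiregular. For kind (b), \eqref{eq:quot} gives $f(G,C)\le16\cdot64\cdot n/8$. For kinds (c) and (d), apply \eqref{eq:thin}, \eqref{eq:quot} and the induction hypothesis for $(\Gamma/E,G/E)$.

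Suppose $E$ is not semiregular. For kinds (b) and (c), $E$ is then a $2$-group, so $|C\cap E|\le4$ and \eqref{eq:ns} suffices. For kind (d), we may assume that the abelian normal subgroup $Z(E)$ is semiregular. Then $E_v$ is a $2$-group meeting $Z(E)$ trivially, so $|v^E|\ge|Z(E)|\tau^j$. The result follows from \eqref{eq:thin} and \eqref{eq:ns}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:main}]
Since $m\ge n/k$, the condition $n>(48k)^2$ implies $m>48\sqrt n$. By Section~\ref{sec:graphs}, the graphs in (1)--(3) are vertex-transitive.

Conversely, suppose that $G=\Aut(\Gamma)$ is vertex-transitive. In type $1$, item (1) holds, so assume the type is $2$ or $3$. Let $H=G'C$, a normal subgroup with abelian quotient, and let $h=m^2/f(G,C)$ be the order of the image of $C$ in $H/H'$. Theorem~\ref{the:stab} and Propositions~\ref{prop:group} and~\ref{prop:type2} give
\begin{equation}
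\label{eq:h}
h\ge\frac{m^2}{96n}>24\ \text{ in type $3$},\qquad h\ge\frac{m^2}{256n}>9\ \text{ in type $2$}.
\end{equation}

\smallskip
{\em Case 1: $H$ is not semiregular.} Let $N$ be the normal subgroup of $G$ generated by all the vertex-stabilisers in $H$, and let $K=NG_v$. Then $H\cap K=NH_v=N$. By Theorem~\ref{the:stab}, the exponent of $NH'/H'$ divides $12$, and it divides $4$ in type $2$. In type $3$, Lemma~\ref{lem:nonsemi} gives $|H:N|\le2$, whence $h\le24$, contrary to \eqref{eq:h}.

So the type is $2$, and $|CK/K|=|C:C\cap N|\ge h/4>2$. By Lemma~\ref{lem:nonsemi}, $G/K$ is dihedral of order $2r$ with $r\ge h/4$, and $\Gamma/K$ is a cycle of length $2r$ whose edges are alternately red and blue. Also, $C$ lies in the preimage $G^+$ of the rotation subgroup of $G/K$. Label the $K$-orbits $L_i^-,L_i^+$, for $i\in\ZZ_r$, so that red edges match $L_i^-$ with $L_i^+$ and blue edges join $L_i^+$ to $L_{i+1}^-$.

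Contract the red edges and direct the blue ones from $L_i^+$ to $L_{i+1}^-$. This gives a layered digraph $\Lambda$ whose split is $\Gamma$. The group $G^+$ acts vertex-transitively on $\Lambda$ and contains $G_v$, so it is arc-transitive. The elements of $G\setminus G^+$ reverse $\Lambda$. The width is $n/(2r)\le2n/h\le512(n/m)^2$. Finally, $k$ is twice the number of orbits of $C$ on the vertices of $\Lambda$. Thus (3) holds.

\smallskip
{\em Case 2: $H$ is semiregular.} By Lemma~\ref{lem:abelian}, $|G_v|\le3$. Since type $3$ did not occur in Case~1, this proves the last assertion of the theorem. If $G_vH/H$ has a complement $R/H$ in $G/H$, then $R$ is regular and contains $C$, so (1) holds. This happens in type $3$, where $|G/H|\in\{3,6\}$ by Lemma~\ref{lem:nonsemi} applied to $HG_v$.

In type $2$, write $G_v=\la s\ra$, and let $\rho$ and $\sigma$ reverse a red and a blue dart at $v$, respectively. Then $G=\la s,\rho,\sigma\ra$, $\sigma^2=1$ and $\rho^2\in\{1,s\}$. If $\rho^2=1$, then $G/H$ is elementary abelian and again a complement exists.

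So let $\rho^2=s$, in which case $\rho H$ has order $4$. The normal closure of $\sigma$ has index at most $4$ in $G$. If $\sigma$ were in $H$, this closure would equal $H$. Then $H$ would be generated by involutions, and $h\le2$. Hence either $\sigma H=sH$ or $G/H=\la\rho H\ra\times\la\sigma H\ra$.

Put $a=s\sigma$, $b=a^\rho$ and $R=\la H,a\ra$. In both cases $R\trianglelefteq G$ and $G/R=\la\rho R\ra$ has order $4$. So $R$ is semiregular with two orbits, consisting of the vertices $u_g=v^g$ and $w_g=v^{\rho g}$ for $g\in R$. The neighbours of $v$ are $v^\rho$, $v^a$ and $v^{a^{-1}}$. Applying $g$ and $\rho g$, we see that the edges of $\Gamma$ are $u_gw_g$, $u_gu_{ag}$ and $w_gw_{bg}$. By connectivity $R=\la a,b\ra$. Conjugation by $\rho$ maps $a$ to $b$ and $b$ to $a^s=a^{-1}$. Since $k=2|R:C|$, item (2) holds.
\end{proof}

\begin{remark}
\label{rem:sharp}
For odd $t\ge3$, take the hexagonal tessellation of the torus with translation group $\ZZ_t^2$, and replace each vertex by a triangle. The result is a cubic vertex-transitive graph on $n=6t^2$ vertices. The reflection in a line containing an edge of the tessellation commutes with a translation of order $t$ along that line. Together they generate a cyclic group of order $2t=\sqrt{2n/3}$. This group is not semiregular and the graph is not bipartite, so none of (1)--(3) holds.
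\end{remark}

\section{Cyclic groups with an odd number of orbits}
\label{sec:odd}

We prove Theorem~\ref{the:odd} in a form suited to induction. Call $(\Gamma,G,C)$ an {\em odd triple} if $(\Gamma,G)$ is a pair, $\Gamma$ has no semi-edges, and $C\le G$ is a cyclic group whose Sylow $2$-subgroup $C_2$ is semiregular with an odd number of vertex-orbits. The number $n$ of vertices is then even, and $|C_2|=n_2$. We write $m=|C|$ and $C=C_2\times D$, and let $z$ be the involution of $C$.

\begin{proposition}
\label{prop:odd}
Let $(\Gamma,G,C)$ be an odd triple. Put $\theta=1$ if $C$ is semiregular, and $\theta=3$ otherwise. If $m^2>6\theta n$, then $C$ lies in a regular subgroup of index at most $2$ in $G$.
\end{proposition}

Theorem~\ref{the:odd} is the case $G=\Aut(\Gamma)$ and $\theta=1$, since then $n=km$ and $n>6k^2$ is equivalent to $m^2>6n$. As in \cite{GKLV}, the starting point is that $z$ reverses an edge.

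\begin{lemma}
\label{lem:flip}
Let $(\Gamma,G,C)$ be an odd triple of type $2$ or $3$, and let $N\trianglelefteq G$ have even order.
\begin{enumerate}
\item The involution $z$ reverses an edge, which can be chosen red in type $2$.
\item If $N$ is semiregular and the type is $3$, then $G/N$ embeds in $S_3$.
\item If $N$ is semiregular and the type is $2$, then $G/N$ is dihedral, and either $|C:C\cap N|\le2$ or $C$ lies in a regular subgroup of index $2$ in $G$.
\item The group $G/N$ is soluble.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P$ be a Sylow $2$-subgroup of $G$ containing $C_2$. There are $3n/2$ edges, of which $n/2$ are red in type $2$. So some edge $e$, red in type $2$, has a $P$-orbit of size at most $|C_2|/2$. Then $z$ fixes $e$, and reverses it because $z$ fixes no vertex. This proves (1).

Let $v$ be an end of $e$. Then $|v^P|\le|C_2|$, so $C_2$ is regular on $v^P$. Suppose $N$ is semiregular. The orbit of $v$ under $P\cap N$ is a block of size at least $2$ for $P$ on $v^P$. It is therefore an orbit of a non-trivial subgroup of $C_2$, and contains $v^z$. So the two ends of $e$ lie in one $N$-orbit.

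In type $3$ it follows that $\Gamma/N$ has one vertex, and $G/N$ acts faithfully on its three darts. This proves (2).

In type $2$, the red darts of $\Gamma/N$ are semi-edges. So either $\Gamma/N$ has one vertex and $|G/N|=2$, or its blue edges form a spanning cycle and $G/N$ is the full dihedral group of that cycle. Either way, $G/N$ has a regular cyclic subgroup of index $2$ containing all elements of order greater than $2$. This proves (3).

Item (4) follows from (2), (3) and Lemma~\ref{lem:nonsemi}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:odd}}

Take a counterexample with $n$ minimal. Its type is $2$ or $3$. Also $m>6$, since $n\ge m$ if $\theta=1$, and $n\ge2$ in any case. Let $v$ be an end of the edge given by Lemma~\ref{lem:flip}(1). The following four claims together contradict Lemma~\ref{lem:normal}.

\begin{claim}
\label{cl:two}
$G$ has no non-trivial normal $2$-subgroup.
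\end{claim}

\begin{proof}
Otherwise $G$ has a non-trivial elementary abelian normal $2$-subgroup $M$. If $M$ is semiregular, then $m\le3|C\cap M|\le6$ by Lemma~\ref{lem:flip}(2) and (3). So Lemma~\ref{lem:nonsemi} applies, $K=MG_v$ is a $2$-group, and the type is $2$. Moreover, $G/K$ is generated by $zK$ and one further element of order at most $2$.

If $z\notin K$, then $C$ embeds in the centraliser of $zK$ in $G/K$, which has order at most $4$. So $z\in K$. Then $G$ is a $2$-group, and $C=C_2$ is regular. By connectivity, and since $m>6$, some blue neighbour of $v$ is $v^c$ for a generator $c$ of $C$. The blue edges therefore form a Hamilton cycle, so $|G:C|\le2$, and the triple is not a counterexample.
\end{proof}

\begin{claim}
$G$ has no normal subgroup $E$ of odd prime exponent $p$ with $|E|\ge p^2$.
\end{claim}

\begin{proof}
Suppose $E$ is such a subgroup. If $E$ is not semiregular, then $p=3$ and the type is $3$. By Lemma~\ref{lem:nonsemi}, $G/E$ is a $2$-group and $E$ has at most two orbits. Hence $D\le E$ and $|C_2|=n_2=2$, giving $m\le6$.

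So $E$ is semiregular. As $|E|$ is odd, $\Gamma/E$ has no semi-edges and $z$ fixes no $E$-orbit of vertices. Thus $(\Gamma/E,G/E,CE/E)$ is an odd triple, with parameters $\bar n,\bar m,\bar\theta$ say, and
\[
\frac{\bar m^2}{\bar n}=\frac{m^2}{n}\cdot\frac{|E|}{|C\cap E|^2}\ge\frac{m^2}{n}.
\]
If $\bar m^2>6\bar\theta\bar n$, then by minimality $CE/E$ lies in a regular subgroup of index at most $2$ in $G/E$. Its preimage is regular and contains $C$, a contradiction. Hence $\theta=1$, $\bar\theta=3$ and $|E|<3|C\cap E|^2$. The last condition forces $|E|=p^2$ and $|C\cap E|=p$.

Since $\bar\theta=3$, some $3$-element $c\in C\setminus E$ preserves an $E$-orbit, and $cE=xE$ for an element $x$ of order $3$ fixing a vertex. As $\la c\ra$ is semiregular on that orbit, $p=3$. The group $\la c\ra E=\la x\ra E$ has order $27$ and is generated by elements of order $3$, so it has exponent $3$. Thus $c$ generates the unique subgroup of order $3$ of $C$. But that subgroup is $C\cap E$, a contradiction.
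\end{proof}

\begin{claim}
$G$ has no cyclic normal subgroup $A$ with $G/A$ abelian.
\end{claim}

\begin{proof}
Such a subgroup has odd order by Claim~\ref{cl:two}. The group $A_v$ is normal in $G$, so it fixes every vertex. If $A_v\ne1$, then it is transitive on $\Gamma(v)$, whence $n=2$, $G\le S_3\times\ZZ_2$ and $m\le6$. So $A$ is semiregular, and $|G_v|\le3$ by Lemma~\ref{lem:abelian}.

In type $2$, $G$ is generated by $G_v$, $z$ and an involution reversing a blue dart. So $G/A$ is an elementary abelian $2$-group. It follows that $|C_2|=2$ and $|G:A|=2n_2=4$. The subgroup $A\la z\ra$ has index $2$ and contains $C$. It is regular, because all its involutions are conjugate to $z$. This is a contradiction.

In type $3$, $G=\la x,z\ra$, where $\la x\ra=G_v$. The subgroup $B=[A,z]$ is normal in $G$, and $A=B\times C_A(z)$, so $C\cap B=1$. The involution $z$ centralises $A/B$ and $A\la x\ra/A$. By coprime action it centralises $A\la x\ra/B$. Hence $m\le|G/B|\le6$, a contradiction.
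\end{proof}

\begin{claim}
$G$ has no normal subgroup $E$ of kind (d).
\end{claim}

\begin{proof}
Suppose it does, and let $Z=Z(E)$ and $E/Z\cong T^j$. By Claim~\ref{cl:two}, $|Z|$ is odd, so it divides $\mu_{2'}$.

We first show that $D\le E$. Suppose $E$ is not semiregular, and let $K=EG_v$. Then $K/E$ is a $2$-group, and the centraliser of $zK$ in $G/K$ has order $1$, $2$ or $4$, so $D\le E$. If $E$ is semiregular and the type is $2$, apply Lemma~\ref{lem:flip}(3). If $E$ is semiregular and the type is $3$, note that a generator of $C_2$ is an odd permutation of the vertices, and so lies outside the perfect group $E$. By Lemma~\ref{lem:flip}(2), $CE/E$ is then a cyclic subgroup of $S_3$ of even order, and again $D\le E$.

By Lemma~\ref{lem:flip}(4), the centraliser of $E/Z$ in $G$ has odd order. Its intersection with $C$ thus lies in $D\le E$, and so equals $C\cap Z$. Hence a generator of $C$ induces on $T^j$ an automorphism $\gamma$ of even order $m/|C\cap Z|$, whose odd part is inner. We show that
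\begin{equation}
\label{eq:nu}
|C\cap Z|\,\nu(\gamma)\le2\tau^j.
\end{equation}

For $j=1$ this is Lemma~\ref{lem:simple}(3), unless $T\cong A_6$ and $\gamma$ has order $10$. In that case $\gamma\in\mathrm{PGL}_2(9)\setminus\PSL_2(9)$, and such automorphisms invert the centre of $3.A_6$ \cite{atlas}. So $C\cap Z=1$, and \eqref{eq:nu} reads $50\le90$.

Let $j=2$, and let $G_1$ be the subgroup of index $2$ in $G$ normalising both simple factors. Suppose $C\le G_1$. Since $C_2$ preserves no set of $n/2$ vertices, $G_1$ is vertex-transitive, so $(\Gamma,G_1,C)$ is an odd triple. It is not of type $1$, as the Sylow $2$-subgroups of $G_1$ are not cyclic. The preimage in $E$ of one simple factor now contradicts Lemma~\ref{lem:flip}(4). So $\gamma$ interchanges the factors, and its order is twice that of an automorphism of $T$. By Lemma~\ref{lem:simple}(2), $\mu_{2'}\nu(\gamma)\le2\mu_{2'}\alpha^2\le2\tau^2$.

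Let $j\ge3$. The odd part of the order of $\gamma$ divides $\tau$, and its $2$-part is at most $2^{\lfloor\log_2j\rfloor}\alpha\le2\tau^{j-3}\alpha$. So $\mu_{2'}\nu(\gamma)\le2\tau^{j-1}\mu_{2'}\alpha\le2\tau^j$. This proves \eqref{eq:nu}.

Finally, $|Z|\tau^j=|E|_{2'}\le|G|_{2'}\le3n_{2'}$, and therefore
\[
\frac{m^2}{n}=\frac{|C_2|\,|D|^2}{n_{2'}}=\frac{|C\cap Z|^2\,\nu(\gamma)}{n_{2'}}\le\frac{2|Z|\tau^j}{n_{2'}}\le6,
\]
contrary to the hypothesis.
\end{proof}

This completes the proof of Proposition~\ref{prop:odd}, and hence of Theorem~\ref{the:odd}.

\subsection{Proof of Corollary~\ref{cor:prime}}

Suppose $\Gamma$ is vertex-transitive. By Theorems~\ref{the:main} and~\ref{the:odd}, $\Gamma\cong\Cay(R;S)$, with $g$ adjacent to $sg$ for $s\in S$, where $C$ has index $p$ in $R$. Here $m=|C|$ is even and greater than $6p$. The Sylow $2$-subgroups of $R$ are cyclic, so all involutions are conjugate to the involution $z$ of $C$. After conjugating $S$, we may assume that $z\in S$.

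If $z$ is central, then it is the only involution, so $S=\{z,a,a^{-1}\}$. Either $R=\la a\ra$, or $a$ has odd order and $R=\la a\ra\times\la z\ra$. This gives item (1).

Suppose $z$ is not central. Then $C$ is an abelian maximal subgroup that is not normal. Any two distinct conjugates of $C$ generate $R$, so their intersection is central and equals the core $N$ of $C$. Thus $R/N$ is a Frobenius group, with kernel $L/N$ of order $p$. Since $z\notin N$, the group $N$ has odd order and $z$ inverts $L/N$. So $L$ is abelian of odd order, and $L=P\times N$, where $P=[L,z]$ has order $p$. Both $L$ and $C$ normalise $P$, and hence $R=P\rtimes C$.

As $R/P\cong C$ is not generated by involutions, $S=\{z,a,a^{-1}\}$. The image of $a$ generates either $C$ or a subgroup of index $2$ and odd order. We may therefore write $a=yc^\epsilon$, with $y\in P$, $C=\la c\ra$, and $\epsilon\in\{1,2\}$ coprime to $m/2$. Since $S$ generates $R$, we have $y\ne1$. Define $t\in\ZZ_p$ by $cyc^{-1}=y^t$. Then $t^{m/2}=-1$, because $z$ inverts $P$, and
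\[
a\cdot y^xc^i=y^{t^\epsilon x+1}c^{i+\epsilon},\qquad z\cdot y^xc^i=y^{-x}c^{i+m/2}.
\]
This gives item (2). Conversely, the same formulas show that every graph in (2) is a Cayley graph, as is every graph in (1). \qed

\end{document}
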